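\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mag}{\mathsf{Mag}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Leb}{\mathrm{Leb}}

\title{Magnitude homology and the magnitude of compact rectilinear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leinster and Shulman proved that the magnitude of a finite metric space is the Euler characteristic of its magnitude homology, and asked whether the magnitude of an infinite space can also be recovered from its homology. We show that it can, at all large scales, for every finite union of boxes in an $\ell_1$-product of compact metric graphs. The homology groups are usually uncountably generated, but they have a natural rank that is a polynomial in the scale. For unions of boxes in $\ell_1^m$, these ranks determine the magnitude at every scale.
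\end{abstract}

\maketitle

\section{Introduction}

A weighting on a finite metric space $X$ is a function $w$ such that $\sum_y e^{-d(x,y)}w(y)=1$ for every $x$, and the magnitude of $X$ is the total weight~\cite{Lei}. For a compact space one uses a signed measure in place of $w$. Multiplying all distances by $t>0$ gives a space $tX$, and hence a function $t\mapsto\Mag(tX)$.

Hepworth and Willerton~\cite{HW} categorified the magnitude of graphs, and Leinster and Shulman~\cite{LS} extended their homology theory to enriched categories. For a finite metric space, the main theorem of the latter paper \cite[Theorem~7.14 and Corollary~7.15]{LS} says that
\begin{equation}\label{eq:main}
\Mag(tX)=\sum_{\ell\ge0}\Big(\sum_{n\ge0}(-1)^n\rk H_{n,\ell}(X)\Big)e^{-t\ell}
\end{equation}
as a series in $e^{-t}$. The magnitude homology groups $H_{n,\ell}(X)$ make sense for infinite spaces too. Problem~(5) of \cite[\S8]{LS} asks whether they still recover the magnitude, and Problem~(6) suggests that one might have to measure their sets of generators in order to do so.

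Some such measurement is needed, since all nondegenerate closed intervals have abstractly isomorphic homology but their magnitudes differ. A second difficulty is that the proof in~\cite{LS} counts chains, using a positive lower bound on the distances between distinct points. In an interval there are uncountably many chains of a given positive length, in arbitrarily high degrees.

In this paper we prove~\eqref{eq:main} for all \textbf{rectilinear spaces}, by which we mean finite unions of closed boxes in $\ell_1$-products of compact metric graphs. These include all finite metric spaces, all compact metric graphs with arbitrary real edge lengths, and all finite unions of axis-parallel boxes in $\ell_1^m$. They may have any dimension, and need not be geodesic, connected or of negative type.

We show that, for such a space, $H_{n,\ell}(X)$ is a piecewise constant family of finitely generated groups indexed by the points of $X$, and that it vanishes outside a discrete set of lengths $\ell$. We define its rank by giving a point the size $1$ and an open interval of length $a$ the size $ta/2-1$. With this rank, \eqref{eq:main} holds as an equality of real numbers for all large $t$. In fact the homology gives a formula for a weight measure. We also prove that $tX$ is positive definite for large $t$, so that the left side of~\eqref{eq:main} is the usual magnitude. Some restriction on the space is unavoidable: no additive rank makes~\eqref{eq:main} true for all convex Euclidean sets (Remark~\ref{rmk:euclid}). We treat only symmetric metrics, and do not extend the theorem of~\cite{LS} for other enriching categories.

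The versions of~\eqref{eq:main} that we know of, such as those of Govc and Hepworth~\cite{GH} and Asao~\cite{Asa}, concern finite or locally finite spaces. For non-discrete spaces the two sides have been studied separately. Kaneta and Yoshinaga~\cite{KY} computed the homology of convex Euclidean sets, and Gomi~\cite{Gom} that of geodesic spaces satisfying a non-branching condition. Kali\v{s}nik and Le\v{s}nik~\cite{KL} expressed the weight measure of a union of small disjoint cubes in $\ell_1^m$ as a combination of the weight measures of faces. Our theorem gives the coefficients in such expressions a homological meaning. The work closest in aim to ours is that of Hashimoto~\cite{Has}, who defined a different magnitude for metric measure spaces and observed in examples that its rates of exponential decay are lengths at which magnitude homology is nonzero.

Section~\ref{sec:mag} recalls the magnitude of compact spaces and introduces rectilinear spaces. In Section~\ref{sec:hom} we define the rank, state the results and give examples. The proof has a homological half, in Section~\ref{sec:wave}, and an analytic half, in Section~\ref{sec:pot}. We join them in Section~\ref{sec:categ}, and list some remaining questions in Section~\ref{sec:open}.

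\section{Magnitudes of compact metric spaces}\label{sec:mag}

A metric space is \textbf{positive definite} if the matrix $(e^{-d(x,y)})$ is positive definite on every finite subset. The \textbf{magnitude} of a compact positive definite space is the supremum of the magnitudes of its finite subsets. A \textbf{weight measure} on a compact space $X$ is a finite signed Borel measure $\nu$ such that $\int e^{-d(x,y)}\,d\nu(y)=1$ for all $x\in X$~\cite{Wil}.

\begin{thm}[{Meckes \cite[Theorems 2.3 and 2.4]{Mec}}]\label{thm:meckes}
If $\nu$ is a weight measure on a compact positive definite space $X$, then $\Mag(X)=\nu(X)$.\qed
\end{thm}

A \textbf{metric graph} $G$ is a connected space made by gluing finitely many compact intervals of positive length at their endpoints, with the shortest path metric. Thus the interior points of edges belong to $G$. After subdividing, we may and do assume that every closed edge is isometrically embedded. In particular there are no loops. We identify points of an edge with their arclength coordinates.

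A \textbf{grid} on $G$ is a finite subset containing the vertices. Its \textbf{cells} are its points and the open arcs into which it cuts $G$. Now let
\[ Y=G_1\times\dots\times G_m,\qquad d(x,y)=\sum_i d(x_i,y_i), \]
be a product of metric graphs. A grid on $Y$ consists of a grid on each factor, and its cells are the products of cells.

\begin{defn}
A \textbf{rectilinear space} is a nonempty closed subset $X\subseteq Y$ that is a union of cells of some grid, with the metric restricted from $Y$.
\end{defn}

We declare the points of this grid to be vertices, and call it the \textbf{base grid}. The length of the shortest edge in any factor is denoted by $\lambda$.

\begin{eg}
Every finite metric space is rectilinear: join each pair of its points by an edge whose length is their distance. So are metric graphs, finite unions of closed arcs in them, and $\ell_1$-tori. Taking each $G_i$ to be an interval gives the finite unions of compact axis-parallel boxes in $\ell_1^m$, of any dimensions.
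\end{eg}

We will need a little geometry. If $[a,b]$ is part of an edge of $G$ and $z\notin(a,b)$, then
\begin{equation}\label{eq:tent}
d(z,y)=\min\big(d(z,a)+y-a,\ d(z,b)+b-y\big)\qquad(y\in[a,b]).
\end{equation}
It follows that $d$ is piecewise affine on the product of any two closed edges. Moreover, for fixed $z$, adding at most one point to each edge gives a grid on whose arcs $d(z,-)$ is affine with slope $\pm1$.

A \textbf{direction} $v$ at $y\in G$ is a germ of a unit-speed geodesic $\eps\mapsto y+\eps v$. It \textbf{points towards} $z$ if some geodesic from $y$ to $z$ begins with $v$. For small $\eps$, the distance $d(y+\eps v,z)$ is $d(y,z)-\eps$ in this case and $d(y,z)+\eps$ otherwise.

A \textbf{corner} at $y\in Y$ is a tuple $\sigma=(v_1,\dots,v_m)$ in which each $v_i$ is a direction at $y_i$ or is $0$. We write $|\sigma|$ for the number of nonzero entries, and $y+\eps\sigma=(y_i+\eps_iv_i)_i$. The corner points towards $z$ if each nonzero $v_i$ points towards $z_i$. It \textbf{lies in} $X$ if $y+\eps\sigma\in X$ for all small positive $\eps_1,\dots,\eps_m$. Since $X$ is closed, this forces $y\in X$.

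\section{Magnitude homology of rectilinear spaces}\label{sec:hom}

Recall from \cite[\S3]{LS} that $H_{n,\ell}(X)$ is the $n$th homology of the complex freely generated by the chains $\langle x_0,\dots,x_n\rangle$ with $x_i\ne x_{i+1}$ and $\sum d(x_i,x_{i+1})=\ell$. The differential is $\sum_{i=1}^{n-1}(-1)^id^i$. Here $d^i$ deletes $x_i$ if this preserves the length, and is zero otherwise. Since $x_0$ is never deleted, we have
\[ H_{n,\ell}(X)=\bigoplus_{x\in X}H_{n,\ell}(X)_x, \]
where the summand at $x$ comes from the chains with $x_0=x$. This decomposition is the extra structure that we use to define ranks.

From now on $X\subseteq Y$ is rectilinear. A \textbf{step function} is a function on $Y$ that is constant on the cells of some grid. Functions on $X$ are extended by zero. For a point and an open arc in a metric graph, define signed measures
\[ \rho_t(\{a\})=\delta_a,\qquad \rho_t\big((a,b)\big)=\tfrac t2\,\Leb_{(a,b)}-\tfrac12(\delta_a+\delta_b). \]
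For a cell of $Y$ take the product of these measures, and for an integer-valued step function $u$ put $\rho_t(u)=\sum_c u(c)\rho_t(c)$, summing over the cells of a suitable grid. Inserting a point in the grid does not change this sum, so $\rho_t(u)$ is well defined. If $u$ is the indicator function of a closed box, we obtain the known weight measure of that box~\cite{Wil,LM}.

\begin{defn}
Let $A=\bigoplus_{x\in X}A_x$ be a family of finitely generated abelian groups such that $u(x)=\rank A_x$ is a step function. Its \textbf{rank} is the total mass of $\rho_t(u)$:
\[ \rk A=\sum_{c}u(c)\prod_{i\,:\,c_i\text{ an arc}}\Big(\frac t2\operatorname{length}(c_i)-1\Big)\ \in\ \R[t]. \]
\end{defn}

This rank is additive on short exact sequences of families and multiplicative on external tensor products. If it is nonzero, its leading coefficient is positive. When $X$ is finite it is the ordinary rank. Our first result says that it applies to magnitude homology.

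\begin{thm}\label{thm:finite}
For every rectilinear space $X$ there is a polynomial $\Phi$ such that the following hold for all $L\ge0$.
\begin{enumerate}
\item For each $x\in X$, the group $\bigoplus_n\bigoplus_{\ell\le L}H_{n,\ell}(X)_x$ is finitely generated.
\item There is a grid with at most $\Phi(L)$ cells such that, for all $n$ and all $\ell\le L$, the isomorphism class of $H_{n,\ell}(X)_x$ is constant on each cell in $X$.
\item There are at most $\Phi(L)$ lengths $\ell\le L$ with $H_{*,\ell}(X)\ne0$.
\end{enumerate}
\end{thm}

In particular, for each $\ell$ we have a step function, the \textbf{local Euler characteristic}
\[ \chi_\ell(x)=\sum_n(-1)^n\rank H_{n,\ell}(X)_x. \]
Here is the main theorem, which will be proved in Section~\ref{sec:categ}.

\begin{thm}\label{thm:main}
Let $X$ be a rectilinear space. For all sufficiently large $t$, the space $tX$ is positive definite, and the series
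\[ \nu_t=\sum_{\ell}e^{-t\ell}\rho_t(\chi_\ell) \]
converges absolutely in total variation to a weight measure on $tX$. Consequently
\[ \Mag(tX)=\sum_\ell\Big(\sum_n(-1)^n\rk H_{n,\ell}(X)\Big)e^{-t\ell}, \]
where the inner sums are finite and the outer sum converges absolutely.

If $X$ is a finite union of boxes in $\ell_1^m$, then the right side continues analytically to $(0,\infty)$, and the continuation equals $\Mag(tX)$ for every $t>0$.
\end{thm}

For finite $X$ this is the formula of Leinster and Shulman. In the next two examples $X$ is infinite.

\begin{eg}\label{eg:theta}
Let $X$ consist of two vertices joined by $r\ge2$ edges of length $1$. By \cite[Theorem~1.3]{Gom}, the group $H_{2j,j}(X)_x$ is free of rank $(r-1)^j$ for every $x$, and all other groups vanish. So for large $t$,
\[ \Mag(tX)=\sum_{j\ge0}\Big(2-r+\frac{rt}2\Big)(r-1)^je^{-jt}=\frac{2-r+rt/2}{1-(r-1)e^{-t}}. \]
For $r=2$ this is the known magnitude of a circle of length $2$~\cite{Wil}. For $r>2$ the series diverges when $t$ is small.
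\end{eg}

\begin{eg}
Let $X$ be the boundary of the unit square, with the metric restricted from $\ell_1^2$. Then $\rk H_{0,0}(X)=2t$. By \cite[\S4]{LS}, the first homology is free on the ordered pairs of distinct points with no point strictly between them. These are the pairs of directly opposite points on the open sides, so $\rk H_{1,1}(X)=4(t/2-1)$. These two groups contribute $2t-(2t-4)e^{-t}$ to our formula.

For comparison, let $\alpha$ and $\beta$ be the weight measures of $[0,1]$ and $\{0,1\}$ at scale $t$. Then $\alpha\otimes\beta+\beta\otimes\alpha-\beta\otimes\beta$ is a weight measure on $tX$. With $b=2/(1+e^{-t})$, its mass is
\[ b(t+2-b)=2t-(2t-4)e^{-t}+(2t-8)e^{-2t}+\cdots. \]
\end{eg}

The theorem does not extend to either of the following two natural classes of spaces.

\begin{rmk}\label{rmk:euclid}
No rank that is additive on direct sums of families over $\R^5$ makes~\eqref{eq:main} true, for large $t$, for all compact convex subsets of Euclidean $\R^5$ with ranks in $\R[t]$. Indeed, such a set $A$ has no homology except $H_{0,0}(A)=\Z[A]$~\cite{KY}, while the magnitude function of the $5$-ball is a rational function that is not a polynomial~\cite{BC}.

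Nor can~\eqref{eq:main} be made true for all $t>0$ by allowing ranks to be arbitrary functions of $t$. We have $\Z[A]\oplus\Z[B]\cong\Z[A\cup B]\oplus\Z[A\cap B]$ as families, so magnitude would be a valuation on compact convex sets. It is also monotone and invariant under rigid motions. By the monotone form of Hadwiger's theorem~\cite{Had}, any such valuation is a linear combination of intrinsic volumes. The magnitude function of the ball would then again be a polynomial.
\end{rmk}

\begin{rmk}
A general cube complex with the $\ell_1$ path metric may be positive definite at no scale. Attach an arc of length $2$ to the unit $\ell_1$-square at $(0,0)$ and $(1,1)$. Let $a=\delta_y-\delta_{y'}$, where $y$ is the midpoint of the arc and $d(y,y')=\eps$. Let $b$ be the sum of point masses at $(\frac12\pm\frac\eps2,\frac12\pm\frac\eps2)$, each weighted by the product of its two signs. For the bilinear form with kernel $e^{-td}$, we find
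\[ \langle a,a\rangle\langle b,b\rangle=8(1-e^{-t\eps})^3,\qquad
\langle a,b\rangle=e^{-2t}\big(2(e^{t\eps}-1)-(e^{t\eps}-1)^2\big). \]
For every $t$, this violates the Cauchy--Schwarz inequality when $\eps$ is small.
\end{rmk}

\section{Wavefronts and finiteness}\label{sec:wave}

In this section we replace the magnitude complex at a point $x$ by a complex that is finitely generated in each length. The idea is to treat length as time, and to follow a wave that starts at $x$ and scatters at every vertex.

An \textbf{event} is a pair $p=(y,s)\in Y\times\R^m$. We say that it lies \textbf{over} $y$, call the $s_i$ its \textbf{times}, and put $|p|=\sum_i s_i$. We write
\[ (y,s)\to(y',s')\quad\text{if}\quad s'_i-s_i=d(y_i,y_i')\text{ for all }i. \]
Fix $x\in X$ and put $o=(x,0)$. A chain starting at $x$ lifts uniquely to a string $o=p_0\to\dots\to p_n$ of events over $X$. Its length is $|p_n|$. By the triangle inequality in each factor, its $i$th face is nonzero exactly when $p_{i-1}\to p_{i+1}$. Hence
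\begin{equation}\label{eq:split}
H_{n,\ell}(X)_x=\bigoplus_{|p|=\ell}H_n(x,p),
\end{equation}
where $H_*(x,p)$ is the homology of the subcomplex of strings ending at $p$.

\begin{defn}
A \textbf{ray} in $G\times\R$ is a set $\{(y+\eps v,s+\eps):0<\eps<a\}$ lying over part of an open edge. It has origin $(y,s)$ and direction $v$. A \textbf{block} in $Y\times\R^m$ is a product $c=c_1\times\dots\times c_m$ of rays and single points. It has an origin $p=(y,s)$, a corner $\sigma$ at $y$, and dimension $|\sigma|$. Its \textbf{shadow} is
\[ c^+=\{(z,s'):\ p\to(z,s')\text{ and }\sigma\text{ points towards }z\}. \]
We write $c\to c'$ if $c'\subseteq c^+$.
\end{defn}

Blocks of dimension $0$ are just events, and on them the two meanings of $\to$ agree. The formula for $d(y+\eps v,z)$ shows that, for a fixed event $r$ and all $p'\in c$ close enough to the origin of $c$,
\begin{equation}\label{eq:germ}
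p'\to r\iff r\in c^+.
\end{equation}

We now select a locally finite collection of blocks, beginning with one factor $G$. Choose an edge $[0,a]$ containing $x$, and let $\xi$ be the coordinate of $x$. Let $M\subseteq[0,\infty)$ be the additive monoid generated by the edge lengths, and put
\[ \Theta=(M-\xi)\cup(M+\xi-a). \]
The size of $M\cap[0,L]$ is bounded by a polynomial in $L$. A \textbf{traversal} is the graph, in $G\times\R$, of a unit-speed run from one end of an edge to the other that starts at a time in $\Theta$. It also finishes at a time in $\Theta$. A \textbf{node} is either a vertex paired with a time in $\Theta$, or a point where two opposite traversals of an edge cross. Thus $(x,0)$ is a node. The nodes cut each traversal into finitely many rays, and a ray leaves each node in every direction.

\begin{defn}
The \textbf{wavefront} $W_x$ of $x\in X$ is the set of blocks $c_1\times\dots\times c_m$ lying over $X$ in which each $c_i$ is one of the nodes or rays just constructed from $x_i\in G_i$.
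\end{defn}

These blocks are pairwise disjoint. For each $L$, only finitely many have an origin $p$ with $|p|\le L$.

\begin{lem}\label{lem:shadow}
Let $c\in W_x$. The part of $c^+$ over $X$ is a finite union of members of $W_x$, and $c\to c$. If $c\to c'$ in $W_x$ with $c\ne c'$, then no time of the origin decreases, and either one of them increases or $\dim c'>\dim c$.
\end{lem}

\begin{proof}
Shadows are formed factorwise, and each product of nodes and rays lies over a single cell of the base grid. So we may assume that $X=G$.

Let $p=(y,s)$ be the origin of $c$. Then $p^+$ is the graph of $s+d(y,-)$. Each of its points is reached by running along a geodesic from the node $p$. Such a run stays on traversals, because it can turn only at a vertex. Hence the points of $p^+$ over vertices are nodes. Over an edge, $p^+$ consists of one or two segments of traversals, and if there are two they meet at a crossing. Thus $p^+$ is a finite union of nodes and rays.

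Suppose that $c$ is a ray with direction $v$. Let $c'\subseteq p^+$ be a ray over $(a,b)$, oriented from $a$ to $b$. Since $d(y,-)$ increases along this arc, every geodesic from $y$ to a point $z\in(a,b)$ enters it at $a$. So whether $v$ points towards $z$ does not depend on $z$. This proves that $c^+$ is also a union of nodes and rays. We have $c\subseteq c^+$ because edges are geodesics.

Finally, let $c\to c'$. The origin of $c'$ lies in the closed set $p^+$, so it is either later than $p$ or equal to $p$. Suppose it equals $p$. If $c$ is a node, then $c'$ is $c$ or a ray. If $c$ is a ray, then $c'=c$, since $c^+$ and $c$ coincide near $p$.
\end{proof}

To compare events with blocks we use the bar construction. Given a reflexive relation $\to$ on a set $I$, put $\hom(i,j)=\Z$ if $i\to j$ and $\hom(i,j)=0$ otherwise. Let generators compose to the generator whenever the target group is nonzero. We call the relation \textbf{admissible} if this composition is associative and the relation has no cycles other than loops. In that case there are two complexes for each $o,j\in I$.
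\begin{itemize}
\item $C_n(o,j)$ is free on the strings $o=i_0\to\dots\to i_n=j$ with consecutive terms distinct. Its differential is $\sum_{k=1}^{n-1}(-1)^kd^k$.
\item $B_n(o,j)$ is free on the strings $o=i_0\to\dots\to i_n\to i_{n+1}=j$ with consecutive terms distinct, except that $i_n=j$ is allowed. Its differential is $\sum_{k=1}^n(-1)^kd^k$.
\end{itemize}
In both, $d^k$ deletes $i_k$ if $i_{k-1}\to i_{k+1}$ and is zero otherwise. The complex $B_*(o,o)$ is $\Z$ in degree $0$. If $j\ne o$ then $B_*(o,j)$ is exact: a contracting homotopy repeats the final $j$, with sign $(-1)^{n+1}$, when $i_n\ne j$, and is zero when $i_n=j$.

\begin{thm}\label{thm:model}
The relation $\to$ on $W_x$ is admissible. If an event $p$ is a member of $W_x$, then $H_*(x,p)$ is the homology of the finitely generated complex $C_*(o,p)$ formed in $W_x$. For all other events $p$ over $X$, it is zero.
\end{thm}

\begin{proof}
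We first write $H_*(x,p)$ as a derived functor, following Asao and Ivanov~\cite{AI}. By the triangle inequality, the relation $\to$ on events over $X$ is admissible. A \emph{module} will mean an additive functor from the resulting category to abelian groups. Let $P_p=\hom(p,-)$, and let $S$ be the module with value $\Z$ at $o$ and $0$ elsewhere. For a module $N$, let $Q_pN$ be the quotient of $N(p)$ by the images of all $N(r)$ with $r\to p$ and $r\ne p$. The functor $Q_p$ is the tensor product with the right module $\Z$ concentrated at $p$. So it preserves colimits, and its left derived functors can be computed from flat resolutions. Also $Q_pP_r$ is $\Z$ if $r=p$ and $0$ otherwise.

The complexes $B_*(o,r)$ form a projective resolution of $S$, whose $n$th term is the sum of the $P_{p_n}$ over the strings $o=p_0\to\dots\to p_n$ with consecutive terms distinct. Applying $Q_p$ gives the part of the magnitude complex ending at $p$. Therefore $H_n(x,p)=(L_nQ_p)(S)$.

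We now construct a smaller resolution. The events of a block $c\in W_x$ form a directed set as they approach its origin, and $p\to p'$ induces $P_{p'}\to P_p$. Put
\[ F_c=\varinjlim_{p\in c}P_p. \]
This module is flat, being a filtered colimit of projectives. By~\eqref{eq:germ}, it has value $\Z$ on $c^+$ and $0$ elsewhere, and each arrow $r\to r'$ within $c^+$ acts as the identity. If $\dim c>0$ then any given event is eventually left behind in the colimit. Hence
\begin{equation}\label{eq:QF}
Q_pF_c=\Z\ \text{ if }c=\{p\},\qquad Q_pF_c=0\ \text{ otherwise}.
\end{equation}

By Lemma~\ref{lem:shadow}, each $c'\in W_x$ is either contained in $c^+$ or disjoint from it. So
\[ \operatorname{Hom}(F_{c'},F_c)=\varprojlim_{p\in c'}F_c(p) \]
is $\Z$ if $c\to c'$ and $0$ otherwise. Its generator is the identity at every event of $c^+\cap c'^+$ over $X$. When $c\to c'\to c''$ and $c\to c''$, evaluation on $c''$ shows that the generators compose to the generator. Composition of module maps is associative, and Lemma~\ref{lem:shadow} rules out cycles, so $W_x$ is admissible.

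Form the complex of modules whose $n$th term is the sum of the $F_{c_n}$ over the strings $o=c_0\to\dots\to c_n$ in $W_x$ with consecutive terms distinct. Give it the bar differential, whose last face uses the map $F_{c_n}\to F_{c_{n-1}}$. Its value at an event $r$ is $B_*(o,c)$ if $r\in c\in W_x$. If $r$ lies in no member of $W_x$, its value is zero by Lemma~\ref{lem:shadow}. Thus it is a flat resolution of $S$. By~\eqref{eq:QF}, applying $Q_p$ gives $C_*(o,p)$ if $p$ is a member of $W_x$, and $0$ otherwise. Finally, the last part of Lemma~\ref{lem:shadow} shows that only finitely many strings end at a given block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Part (1) follows from~\eqref{eq:split} and Theorem~\ref{thm:model}.

For the other parts we let $x$ vary, first in one factor, with coordinate $\xi$ in an open edge $(0,a)$. Call a node or ray \emph{early} if its origin has time at most $L$. Let $A$ be the greatest edge length. The early nodes and rays are determined by the traversals with starting times $\kappa-\xi$ and $\kappa+\xi-a$, where $\kappa\in M\cap[0,L+2A]$. There are polynomially many of these. Opposite traversals of an edge $[0,b]$ that start at times $\theta$ and $\theta'$ can cross only at
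\begin{equation}\label{eq:cross}
\text{position }\tfrac12(b+\theta'-\theta)\quad\text{and time }\tfrac12(b+\theta+\theta').
\end{equation}
So the position and time of each potential node are affine functions of $\xi$. Each of the following questions is therefore decided by the signs of a bounded number of affine functions of $\xi$:
\begin{itemize}
\item whether two given traversals coincide or cross;
\item in which order two given nodes occur on a traversal;
\item whether a given node is early;
\item whether $c\to c'$, for nodes or rays specified by their endpoints.
\end{itemize}
For the last question, Lemma~\ref{lem:shadow} lets us test only the midpoint of $c'$, and we use the fact that $d$ is piecewise affine. There are polynomially many questions. Add to the base grid the zeros of all the nonconstant functions involved, and do this for every edge.

As $x$ ranges over an arc of the resulting grid, the early nodes and rays for different $x$ are identified with one another. The identification preserves $o$, the relation $\to$, the dimension, and the vertex or open edge under each block. Since $\theta$ and $\theta'$ have slope $\pm1$ in $\xi$, formula~\eqref{eq:cross} shows that \emph{each node has either constant position or constant time}. Nodes over vertices have constant position.

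Take the product of these grids, and let $\gamma\subseteq X$ be one of its cells. Let $p(x)\in W_x$, for $x\in\gamma$, be a product of early nodes. The strings ending at $p(x)$ involve only early nodes and rays, so by Theorem~\ref{thm:model} the group $H_n(x,p(x))$ does not depend on $x\in\gamma$. Every nonzero summand of~\eqref{eq:split} with $\ell\le L$ has this form, because the times along a lifted chain are nonnegative.

We claim that if this group is nonzero then $|p(x)|$ is constant on $\gamma$. Suppose that the $i$th time varies. Then the $i$th position is constant, so varying $x_i$ alone gives infinitely many $x$ for which $p(x)$ lies over one point $y$. Reversing chains identifies the homology of chains from $x$ to $y$ with that of chains from $y$ to $x$. So $\bigoplus_{\ell\le mL}H_{n,\ell}(X)_y$ has infinitely many nonzero summands, which contradicts~(1).

The claim proves~(2). It also proves~(3), since there are polynomially many cells and polynomially many families $p(x)$ over each.
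\end{proof}

\section{Potentials and M\"obius inversion}\label{sec:pot}

For a finite space, Leinster and Shulman invert the matrix $Z=(q^{d(x,y)})$ by a geometric series in $1-Z$. In our setting $Z$ is far from the identity. We will first compose it with a local operator $D$, after which a geometric series does converge. On an edge, $D$ is an algebraic form of the operator $(t^2-\partial^2)/2t$, whose fundamental solution is $e^{-t|y|}$. Differential operators of this kind are used to compute Euclidean magnitudes in~\cite{BC}.

Let $R$ be the ring of finite sums $\sum a_\ell q^\ell$ with $a_\ell\in\Z$ and $\ell\in\R$. Let $\widehat R$ be the ring of \textbf{Novikov series}, in which we require only that there are finitely many terms below each exponent. A sequence in $\widehat R$ tends to zero when its least exponents tend to infinity. We put $\|\sum a_\ell q^\ell\|_t=\sum|a_\ell|e^{-t\ell}$.

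Let $u$ be an $R$-valued step function and $N$ a finite union of blocks. Cut $N$ into disjoint blocks $c$, over each of which $u$ has a constant value $u(c)$, and define
\[ \Psi_u(N)=\sum_c(-1)^{\dim c}\,u(c)\,q^{\sup_{p\in c}|p|}. \]
This is a variant of the Euler integral of Baryshnikov and Ghrist~\cite{BG}. Cutting at time $s$ a ray that ends at time $s'$ replaces $-q^{s'}$ by $-q^s+q^s-q^{s'}$. Any two decompositions have a common refinement by such cuts, so $\Psi_u(N)$ is well defined. It is $R$-linear in $u$, additive in $N$, and multiplicative on products. Translating the times by $s$ multiplies it by $q^{\sum s_i}$.

For a corner $\sigma$ at $y$, let $(y,\sigma)^+$ be the shadow of a block with origin $(y,0)$ and corner $\sigma$. It is a finite union of blocks, by Lemma~\ref{lem:shadow} applied to $Y$. The \textbf{potential} of $u$ is the function
\[ (Zu)(y)=\Psi_u\big((y,0)^+\big). \]

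\begin{lem}\label{lem:real}
If $u$ is integer-valued, then the value of $(Zu)(z)$ at $q=e^{-t}$ is $\int e^{-td(z,y)}\,d\rho_t(u)(y)$.
\end{lem}

\begin{proof}
Both sides are additive and multiplicative. So we may assume that $m=1$ and that $u$ is the indicator function of a point, or of an arc along which $d(z,-)$ increases from $s$ to $s'$. The first case is clear. In the second, the integral is
\[ \tfrac12(e^{-ts}-e^{-ts'})-\tfrac12(e^{-ts}+e^{-ts'})=-e^{-ts'}.\qedhere \]
\end{proof}

Call a function $G\to R$ \textbf{elementary} if, on each closed arc of some grid, it has the form $\alpha q^{-y}+\beta+\gamma q^y$ with $\alpha,\beta,\gamma\in R$. Let $\E$ be the set of functions $Y\to R$ that are finite sums of products $f_1(y_1)\cdots f_m(y_m)$ of elementary functions. If $f\in\E$ and $\sigma$ is a corner at $y$ whose nonzero entries are indexed by $J$, then for small positive $\eps_i$ we have
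\begin{equation}\label{eq:expand}
f(y+\eps\sigma)=\sum_{\eta\in\{-1,0,1\}^J}a_\eta\,q^{\eta\cdot\eps}\qquad(a_\eta\in R).
\end{equation}
For $\eps$ outside finitely many hyperplanes, no two summands have an exponent in common. In particular the $a_\eta$ are unique. We define
\[ f[y,\sigma]=a_{(-1,\dots,-1)}, \]
so that $f[y,0]=f(y)$. For instance, $q^{d(z,-)}[y,\sigma]$ is $q^{d(z,y)}$ if $\sigma$ points towards $z$, and $0$ otherwise. The next lemma is the link between potentials and the modules $F_c$.

\begin{lem}\label{lem:link}
For every $R$-valued step function $u$, we have $Zu\in\E$ and
\[ (Zu)[y,\sigma]=\Psi_u\big((y,\sigma)^+\big). \]
\end{lem}

\begin{proof}
Again we may assume that $m=1$ and that $u$ is the indicator function of a point or an arc. For a point $a$ we have $Zu=q^{d(a,-)}$, and the claim was just noted. For an arc $(a,b)$, put $h(z)=\frac12(d(z,a)+d(z,b)+b-a)$. This is the maximum of the function in~\eqref{eq:tent}, so
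\begin{equation}\label{eq:Zarc}
(Zu)(z)=\begin{cases}-q^{h(z)}&z\notin(a,b),\\ 1-q^{z-a}-q^{b-z}&z\in[a,b].\end{cases}
\end{equation}
The two formulas agree at $a$ and $b$, and $h$ is piecewise affine with slopes in $\{-1,0,1\}$. Hence $Zu$ is elementary.

The identity holds by definition when $\sigma=0$, so let $\sigma$ be a direction $v$ at $y$. Suppose first that $y+\eps v\in(a,b)$ for small $\eps>0$, and say that $v$ runs towards $b$ along the arc. The part of the shadow over $(a,b)$ is a ray over $(y,b)$, and both sides equal $-q^{b-y}$.

Suppose instead that $y+\eps v\notin(a,b)$ for small $\eps$. By~\eqref{eq:Zarc}, the left side is $-q^{h(y)}$ if $v$ points towards both $a$ and $b$, and $0$ otherwise. Let $z^*\in[a,b]$ be the point where $d(y,-)$ is greatest. By~\eqref{eq:tent}, $v$ points towards $z\in(a,b)$ exactly when $z\le z^*$ and $v$ points towards $a$, or $z\ge z^*$ and $v$ points towards $b$. So if $v$ points towards both ends the right side is $-q^{h(y)}$, and if it points towards neither the right side is $0$.

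If $v$ points towards $a$ only, then $z^*<b$, since otherwise geodesics from $y$ to $a$ would extend to $b$. The relevant part of the shadow then lies over $(a,z^*]$. It is either empty or a ray together with its final endpoint, so it contributes $0$. The remaining case is symmetric.
\end{proof}

For $f\in\E$ and $y,z\in Y$, define
\[ (Df)(y)=\sum_{\sigma\text{ lying in }X}(-1)^{|\sigma|}f[y,\sigma],\qquad
\iota(z,y)=\sum_{\substack{\sigma\text{ lying in }X\\ \text{pointing towards }z}}(-1)^{|\sigma|}, \]
where $\sigma$ runs over corners at $y$. Both vanish when $y\notin X$. Put
\[ k(z,y)=\big(Dq^{d(z,-)}\big)(y)=\iota(z,y)\,q^{d(z,y)}. \]
The following is a form of Green's identity.

\begin{lem}\label{lem:green}
There is a constant $C\ge1$ such that $\sum_y|\iota(z,y)|\le C$ for all $z$. For every $f\in\E$, the function $Df$ is a step function, and
\[ (ZDf)(z)=\sum_{y\in X}k(z,y)f(y). \]
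\end{lem}

\begin{proof}
The definitions of $D$ and $k$ are linear in the indicator function of $X$. That function is an integer combination of indicator functions of closed base cells, and for a closed cell everything factors as a product. So we may assume that $m=1$ and that $X$ is a point or a closed edge. The case of a point is immediate.

For an edge, fix $z$ and use linearity again to subdivide. We may then assume that $X=[a,b]$, and that on this interval $f(y)=\alpha q^{-y}+\beta+\gamma q^y$ and $d(z,y)=s+y-a$. The values of $Df$ on $\{a\}$, $(a,b)$ and $\{b\}$ are respectively
\[ \beta+\gamma q^a,\qquad\beta,\qquad\beta+\alpha q^{-b}. \]
Therefore
\[ (ZDf)(z)=q^s(\beta+\gamma q^a)-q^{s+b-a}\beta+q^{s+b-a}(\beta+\alpha q^{-b})=q^sf(a). \]
Taking $f=q^{d(z,-)}$ in the formula for $Df$ shows that $k(z,-)$ is $q^s$ at $a$ and zero elsewhere. This proves the identity.

The same calculation shows that, for general $X$, the function $\iota(z,-)$ is supported on the $0$-dimensional cells of a grid with at most one added point in each edge. Its values are bounded by the number of corners at a point. This gives $C$.
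\end{proof}

\begin{lem}\label{lem:gap}
Let $z\in X$. Then $\iota(z,z)=1$, and $\iota(z,y)=0$ whenever $0<d(z,y)<\lambda$.
\end{lem}

\begin{proof}
The only corner at $z$ pointing towards $z$ is $0$, which gives the first statement.

For the second, let $I=\{i:y_i\ne z_i\}$. Every embedded circle in $G_i$ has length at least $2\lambda$. So for $i\in I$, exactly one direction $v_i$ at $y_i$ points towards $z_i$. The corners pointing towards $z$ thus correspond to the subsets of the nonempty set $I$.

If $y_i$ is not a vertex for some $i\in I$, then including or omitting $v_i$ does not affect whether a corner lies in $X$, and the terms cancel in pairs. Otherwise, each $z_i$ with $i\in I$ lies in the open edge that leaves $y_i$ in the direction $v_i$. All these corners then lie in the closure of the base cell containing $z$, and hence in $X$. So $\iota(z,y)=\sum_{J\subseteq I}(-1)^{|J|}=0$.
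\end{proof}

We can now solve the equation $Zu=1$. For a Novikov series $u=\sum u_\ell q^\ell$ whose coefficients are integer-valued step functions, put $\Psi_u(N)=\sum q^\ell\,\Psi_{u_\ell}(N)\in\widehat R$.

\begin{thm}\label{thm:inversion}
There is a Novikov series $u=\sum_{\ell\ge0}u_\ell q^\ell$ of integer-valued step functions supported in $X$ with the following properties.
\begin{enumerate}
\item If $c$ is a block over $X$ with origin $p$, then $\Psi_u(c^+)$ is $q^{|p|}$ when $\dim c=0$, and $0$ when $\dim c>0$.
\item If $Ce^{-t\lambda}<1$, then $\sup_{x}\|u(x)\|_t<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:link} and~\ref{lem:green}, the operator $K=1-ZD$ maps $\E$ to itself. By Lemma~\ref{lem:gap}, for $z\in X$ we have
\[ (Kf)(z)=-\sum_{y\in X,\ d(z,y)\ge\lambda}\iota(z,y)\,q^{d(z,y)}f(y). \]
Let $f_n=K^n1$. By induction, for $z\in X$ all exponents of $f_n(z)$ are at least $n\lambda$, and $\|f_n(z)\|_t\le(Ce^{-t\lambda})^n$. The same two bounds hold for $f_n[y,\sigma]$ whenever $\sigma$ lies in $X$. To see this, take $\eps$ in~\eqref{eq:expand} such that the summands have no common exponent, and let it tend to $0$.

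It follows that $u=\sum_{n\ge0}Df_n$ is a Novikov series of step functions with nonnegative exponents. It satisfies~(2), because the number of corners at a point is bounded. Its partial sums $u^{(N)}=\sum_{n<N}Df_n$ satisfy $Zu^{(N)}=1-f_N$. So for a corner $\sigma$ lying in $X$, Lemma~\ref{lem:link} gives
\[ \Psi_{u^{(N)}}\big((y,\sigma)^+\big)=1[y,\sigma]-f_N[y,\sigma]. \]
The last term tends to zero in $\widehat R$. The term $1[y,\sigma]$ is $1$ if $\sigma=0$ and $0$ otherwise. Letting $N\to\infty$ and translating the times gives~(1).
\end{proof}

\section{Magnitude homology categorifies the weight measure}\label{sec:categ}

The series $u$ was constructed without reference to homology. We identify it by applying $\Psi_u$ to the resolution from Section~\ref{sec:wave}. The point is that $\Psi_u$ kills the shadows of blocks of positive dimension, just as the functors $Q_p$ kill the corresponding modules.

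\begin{thm}\label{thm:formal}
For every $\ell$ we have $u_\ell=\chi_\ell$. In particular, for every $z\in X$,
\[ \sum_\ell q^\ell\,(Z\chi_\ell)(z)=1\quad\text{in }\widehat R. \]
\end{thm}

\begin{proof}
Fix $x\in X$. For $c\in W_x$, let $\mu(c)$ be the Euler characteristic of the complex $C_*(o,c)$ formed in $W_x$. The sum $\sum_{c:\,c\to c'}\mu(c)$ is the Euler characteristic of $B_*(o,c')$, so it is $1$ if $c'=o$ and $0$ otherwise. Since $u$ vanishes outside $X$, Lemma~\ref{lem:shadow} gives $\Psi_u(c^+)=\sum_{c':\,c\to c'}\Psi_u(c')$. Therefore, by Theorem~\ref{thm:inversion}(1),
\[ u(x)=\Psi_u(o)=\sum_{c\to c'}\mu(c)\Psi_u(c')=\sum_{c\in W_x}\mu(c)\Psi_u(c^+)=\sum_{\substack{p\in W_x\\ \dim p=0}}\mu(p)\,q^{|p|}. \]
The rearrangement is valid in $\widehat R$. Indeed, if $c'$ has origin $p'$ then all exponents of $\Psi_u(c')$ are at least $|p'|$, and only finitely many pairs $c\to c'$ have $|p'|$ below a given bound. By Theorem~\ref{thm:model} and~\eqref{eq:split}, the last sum is $\sum_\ell\chi_\ell(x)q^\ell$.

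The second statement is now Theorem~\ref{thm:inversion}(1) for the event $(z,0)$.
\end{proof}

When $X$ is finite, this says that $\sum\chi_\ell q^\ell$ is a weighting over $\widehat R$, and summing over $X$ recovers \cite[Corollary~7.15]{LS} for metric spaces. For infinite $X$ we also need the hypothesis of Theorem~\ref{thm:meckes}.

\begin{thm}\label{thm:pd}
If $X$ is rectilinear, then $tX$ is positive definite for all sufficiently large $t$.
\end{thm}

\begin{proof}
Positive definiteness passes to subspaces, and to $\ell_1$-products by taking tensor products of matrices. So let $X=G$ be a metric graph, and put $q=e^{-t}$. On the Banach space $\ell^1(G)$ of summable real functions, consider the bounded symmetric form and the operator
\[ \langle a,b\rangle=\sum_{z,y}a(z)b(y)e^{-td(z,y)},\qquad (Ta)(y)=\sum_za(z)k(z,y). \]
By Lemmas~\ref{lem:green} and~\ref{lem:gap}, $\|1-T\|\le Ce^{-t\lambda}$, which is less than $1$ for large $t$.

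For finitely supported $a$, put $f_a=\sum_za(z)e^{-td(z,-)}$. Let $\deg y$ be the number of directions at $y$, and let $\partial_v$ be the derivative in the direction $v$. Then
\begin{equation}\label{eq:T}
(Ta)(y)=\Big(1-\frac{\deg y}2\Big)f_a(y)-\frac1{2t}\sum_v\partial_vf_a(y).
\end{equation}
Indeed, if $a$ is a unit mass at $z$ and $j$ directions at $y$ point towards $z$, both sides are $(1-j)e^{-td(z,y)}$. Away from finitely many points we have $f_a''=t^2f_a$, so integration by parts gives
\[ \langle Ta,b\rangle=\frac1{2t}\int_G\big(f_a'f_b'+t^2f_af_b\big)+\sum_{y\text{ a vertex}}\Big(1-\frac{\deg y}2\Big)f_a(y)f_b(y) \]
for finitely supported $a$ and $b$. This is symmetric in $a$ and $b$.

On an initial segment $[0,\lambda/2]$ of an edge, put $\psi(y)=t\tanh(t(\lambda/2-y))$. We have $f'^2+t^2f^2+(\psi f^2)'=(f'+\psi f)^2$, and hence
\[ \int_0^{\lambda/2}(f'^2+t^2f^2)\ge t\tanh(t\lambda/2)f(0)^2. \]
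These segments do not overlap, so
\[ \langle Ta,a\rangle\ge\sum_{y\text{ a vertex}}\Big(1-\frac{\deg y}2\big(1-\tanh(t\lambda/2)\big)\Big)f_a(y)^2, \]
which is nonnegative for large $t$. By continuity, $T$ is then self-adjoint and nonnegative for $\langle-,-\rangle$ on all of $\ell^1(G)$.

The binomial series in $1-T$ defines operators $T^{\pm1/2}$, which are also self-adjoint. Given $a$, put $b=T^{-1/2}a$. Then $\langle a,a\rangle=\langle Tb,b\rangle\ge0$. Finally, suppose that $a$ is finitely supported and $\langle a,a\rangle=0$. The Cauchy--Schwarz inequality gives $f_a=0$. So $Ta=0$ by~\eqref{eq:T}, and $a=0$ because $T$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $t_0$ with $Ce^{-t_0\lambda}<1$ such that $tX$ is positive definite for all $t>t_0$, and fix $t>t_0$. By Theorems~\ref{thm:inversion}(2) and~\ref{thm:formal}, there is a constant $C_1$ with $|\chi_\ell(x)|\le C_1e^{t_0\ell}$ for all $x$ and $\ell$. By Theorem~\ref{thm:finite}(2), $\chi_\ell$ is constant on the cells of a grid with at most $\Phi(\ell)$ cells. To compute $(Z\chi_\ell)(z)$ we need to add at most one point to each edge. Hence there is a constant $C_2$, independent of $t$, $z$ and $\ell$, such that
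\begin{equation}\label{eq:bounds}
\|\rho_t(\chi_\ell)\|_{\mathrm{TV}}\le C_2(1+t)^m\Phi(\ell)e^{t_0\ell},\qquad
\|(Z\chi_\ell)(z)\|_t\le C_2\Phi(\ell)e^{t_0\ell}.
\end{equation}
By Theorem~\ref{thm:finite}(3), the sum of $\Phi(\ell)e^{-(t-t_0)\ell}$ over the lengths with $\chi_\ell\ne0$ is finite.

The first bound in~\eqref{eq:bounds} now shows that the series for $\nu_t$ converges absolutely, to a measure supported in the closed set $X$. The second bound allows us to put $q=e^{-t}$ in Theorem~\ref{thm:formal} and rearrange. Using Lemma~\ref{lem:real}, we obtain
\[ \int e^{-td(z,y)}\,d\nu_t(y)=\sum_\ell e^{-t\ell}\,(Z\chi_\ell)(z)\big|_{q=e^{-t}}=1\qquad(z\in X). \]
So $\nu_t$ is a weight measure, and $\Mag(tX)=\nu_t(X)$ by Theorem~\ref{thm:meckes}. The total mass of $\rho_t(\chi_\ell)$ is $\sum_n(-1)^n\rk H_{n,\ell}(X)$, which gives the formula.

Now suppose that each $G_i$ is an interval. The distance to a vertex is then affine on every edge. By~\eqref{eq:Zarc} and the proof of Lemma~\ref{lem:green}, starting from the base grid, neither $Z$ nor $D$ ever requires a new grid point. So every $\chi_\ell$ is constant on base cells. For $t>t_0$, the measure $\nu_t$ therefore lies in the finite-dimensional space $V$ spanned by the Lebesgue measures of the base cells in $X$, with unit masses at the cells of dimension~$0$.

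For every $t>0$, the Fourier transform of $e^{-t\|x\|_1}$ is everywhere positive. Hence $tX$ is positive definite, and $\langle\nu,\nu'\rangle_t=\iint e^{-td}\,d\nu\,d\nu'$ is an inner product on $V$. So there is a unique $\omega_t\in V$ such that $\langle\omega_t,\nu\rangle_t=\nu(X)$ for all $\nu\in V$. By Cramer's rule it is real-analytic in $t$, and it equals $\nu_t$ for $t>t_0$. For each $z\in X$, the analytic function $t\mapsto\int e^{-td(z,y)}\,d\omega_t(y)$ equals $1$ for large $t$, and hence for all $t>0$. Thus $\omega_t$ is always a weight measure, and $\Mag(tX)=\omega_t(X)$ is the required continuation.
\end{proof}

The rank was defined using an embedding $X\subseteq Y$. We can now see that the embedding does not matter.

\begin{cor}
As $t\to\infty$, the difference $\Mag(tX)-\rk H_{0,0}(X)$ decays exponentially. Every polynomial $\rk H_{n,\ell}(X)$ depends only on the metric space $X$.
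\end{cor}

\begin{proof}
The first statement follows from~\eqref{eq:bounds} and Theorem~\ref{thm:finite}(3), since $H_{n,0}(X)=0$ for $n>0$. Applied to a closed union of cells $S\subseteq X$, it shows that the polynomial $\rk\Z[S]$ is determined by the metric on $S$. For any union of cells $S\subseteq X$ we have
\[ \rk\Z[S]=\rk\Z[\overline S]-\rk\Z[\overline S\setminus S], \]
and $\overline S\setminus S$ has smaller dimension. By induction, $\rk\Z[S]$ depends only on $S$ as a subset of the metric space $X$. Now apply this to the level sets of $x\mapsto\rank H_{n,\ell}(X)_x$.
\end{proof}

For example, a metric graph $G$ has magnitude $\chi(G)+\frac t2\operatorname{length}(G)$ up to an exponentially small error, where $\chi(G)$ is its topological Euler characteristic.

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item A rectilinear space of negative type is positive definite at every scale. Is its magnitude function analytic on $(0,\infty)$? If so, the last part of Theorem~\ref{thm:main} would hold for all such spaces.
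\item We bounded the local Euler characteristics exponentially in $\ell$. Do the ranks of the individual groups $H_{n,\ell}(X)_x$ also grow at most exponentially?
\item Is there a version of the theorem for Riemannian manifolds? On a round sphere of dimension at least $2$, the groups $H_{n,\ell}(X)_x$ can be infinitely generated~\cite{Gom}, so one would also have to measure families of geodesics.
\item Is there a common generalization of Theorem~\ref{thm:formal} and \cite[Theorem~7.14]{LS}, for enriched categories whose objects form a polyhedron? Quasi-metric spaces would be a natural first case.
\end{enumerate}

\end{document}
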